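\documentclass[10pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cZ{\mathcal Z}
\def\cA{\mathcal A}
\def\GL{\mathrm{GL}}

\begin{document}

\begin{center}
{\Large\bf Classification of algebraic discrete equations linearizable by point transformation on an arbitrary stencil}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the autonomous algebraic partial difference equations linearizable by a point transformation, for any number $N\ge3$ of lattice points, any degree and any number of components. We obtain a normal form and an exact formula for the degree. From them we list the scalar equations on the square up to degree seven in each variable, and we show that the linearizable multilinear systems are classified by finite dimensional commutative algebras and their automorphisms.
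\end{abstract}

\section{Introduction}

Linearizability conditions for nonlinear lattice equations were developed by Levi and Scimiterna in several works \cite{ls1,ls2,sl3,sl4}. They led to the classification of the multilinear equations linearizable by a point transformation, first on three points \cite{sl3} and then on the four points of a square \cite{sl4}. On the square, up to a M\"obius transformation and the exchange of the lattice directions, one finds the linear equations and six product equations. The proof requires the solution of 96 algebraic equations for the coefficients, and the case of more points is proposed in \cite{sl4} as an open problem.

Here we solve this problem for every stencil. We also allow equations of any degree, fields with several components and transformations which depend on the lattice site.

Let $s_1,\dots,s_N$, $N\ge3$, be distinct points of $\Z^\nu$, let $u_n\in\C^r$ be the field, and write $u_j$ for $u_{n+s_j}$. We consider an equation
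\begin{equation}\label{eq}
(u_1,\dots,u_N)\in\cZ ,
\end{equation}
where $\cZ\subset\C^{rN}$ is an irreducible algebraic variety of dimension $r(N-1)$. We assume that (\ref{eq}) can be solved for each of its points: generic values of the $u_i$, $i\ne j$, determine a finite number $D_j\ge1$ of values of $u_j$. We call $D_j$ the {\it degree} in $u_j$. For $r=1$, (\ref{eq}) is an irreducible polynomial equation $\mathcal E(u_1,\dots,u_N)=0$ involving all its variables, and $D_j=\deg_{u_j}\mathcal E$. The case of \cite{sl4} is $r=1$, $N=4$, $D_j=1$.

We say that (\ref{eq}) is {\it linearizable} if $\cZ$ contains a germ of manifold
\begin{equation}\label{lin}
A_1f(u_1)+\dots+A_Nf(u_N)=b,\qquad A_j\in\GL_r(\C),\quad b\in\C^r .
\end{equation}
Here $f$ is an analytic map, possibly multivalued, and each term contains a locally invertible branch of it. We say that (\ref{eq}) is {\it linearizable by a site dependent transformation} if there are a solution $u_n^*$ and germs $f_n$, biholomorphic at $u^*_n$, such that for every $n$ an equation
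\begin{equation}\label{site}
A_1(n)f_{n+s_1}(u_1)+\dots+A_N(n)f_{n+s_N}(u_N)=b(n),\qquad A_j(n)\in\GL_r(\C),
\end{equation}
defines a germ contained in $\cZ$ through the point $(u^*_{n+s_1},\dots,u^*_{n+s_N})$.

The appearance of algebraic groups in such problems goes back to Weierstrass' theorem on addition formulas, whose multidimensional form we take from \cite{bvo1,bvo2}. In the Elekes--Szab\'o theory it gives a description of the additive relations up to unspecified finite correspondences \cite{es,bb}; a recent differential criterion for them is in \cite{mak}. For explicit polynomial and rational relations in three scalar variables see \cite{er}. Algebraic relations in three scalar variables are studied in \cite{bel} and, for associative laws and by means of period groups, in \cite{adc}. A description up to finite correspondences does not tell which equations of a given degree are linearizable. What we add, and have not found in these works, is a reduced normal form which is always irreducible, the degree formula (\ref{deg}), and the classifications which follow from it.

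In Section 2 we derive the conditions satisfied by a linearizing transformation. Section 3 contains the general classification (Theorem \ref{t1}) and the equations of low degree (Theorems \ref{t2} and \ref{t3}). In Section 4 we classify the multilinear systems (Theorem \ref{t4}), and Section 5 is devoted to some final remarks.

\section{Discrete equations defined on $N$ points linearizable by a point transformation}

A holomorphic germ is called {\it algebraic} if its graph lies in an algebraic variety of the same dimension. Derivatives, compositions, inverses and restrictions to affine subspaces of algebraic germs are algebraic. An algebraic map which is holomorphic and single valued on a smooth irreducible variety is a morphism. We write a connected commutative algebraic group of dimension $r$ as $\C^r/\Lambda$, where $\Lambda$ is its fundamental group; its algebraic structure is always part of the data.

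Under either definition of linearizability, $\cZ$ contains a germ
\begin{equation}\label{g}
g_1(u_1)+\dots+g_N(u_N)=0
\end{equation}
with locally invertible $g_j$. Suppose that $\sum_j\tilde g_j(u_j)=0$ is a second such representation of the same germ, and put $h_j=\tilde g_j\circ g_j^{-1}$. Then $\sum_jh_j(x_j)=0$ whenever $\sum_jx_j=0$. Differentiating, we get $Dh_j(x_j)=Dh_N(x_N)$ for $j<N$. As $N\ge3$, the variables $x_j$ and $x_N$ are independent, so all these matrices are equal to the same constant. This proves the following well known rigidity property.

\begin{lemma}\label{rigid}
Two representations (\ref{g}) of the same germ are related by $\tilde g_j=Mg_j+\mathrm{const}$, with one matrix $M\in\GL_r(\C)$ for all $j$.
\end{lemma}

\paragraph{The Jacobian matrices.}
Let us solve (\ref{g}) as $u_N=F(u_1,\dots,u_{N-1})$. The germ $F$ is algebraic. Differentiating (\ref{g}) we obtain $F_{,u_j}=-Dg_N(F)^{-1}Dg_j(u_j)$, and hence
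\begin{equation}\label{jac}
Dg_2(u_2)^{-1}Dg_1(u_1)=(F_{,u_2})^{-1}F_{,u_1}.
\end{equation}
For $r=1$ this is the relation from which the conditions of \cite{sl4} are derived. Fixing $u_2,\dots,u_{N-1}$ in (\ref{jac}) shows that $Dg_1$ is algebraic. By symmetry so is every $Dg_j$.

Let $X_j\subset\C^r\times\GL_r(\C)$ be the Zariski closure of the graph of $Dg_j$, with coordinates $(u_j,J_j)$. It is irreducible. Over the complement of a hypersurface of $\C^r$ it is a finite connected covering, whose sheets are the branches of $Dg_j$. The germ (\ref{g}) lifts to $X_1\times\dots\times X_N$. The Zariski closure $Y$ of this lift is irreducible and dominates $\cZ$, and $\sum_jJ_j\,du_j=0$ on $Y$. Consequently, near {\it any} generic point of $\cZ$, equation (\ref{g}) holds up to an additive constant for suitable branches of the $g_j$.

\paragraph{Site dependent transformations.}
Assume (\ref{site}), and take for (\ref{g}) the equation at $n=0$. For a given $j$, the equation at $n=-s_j$ contains the term $f_0(u_j)$. Apply Lemma \ref{rigid} at a generic point of the germ defined by the latter equation. We find that $f_0$ is an invertible affine function of a branch of $g_j$. So every $g_j$ is an invertible affine function of a branch of the single map $f=f_0$, and (\ref{lin}) holds.

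From now on we can therefore take $g_j=A_jf+\mathrm{const}$. We identify all the $X_j$, through $J_j=A_jJ$, with the closure $X$ of the graph of $Df$. Let $X^\circ\subset X$ be a smooth dense Zariski open set on which $u$ is locally invertible. The form $\omega=J\,du=df$ is closed and $\C^r$-valued on $X^\circ$, and we denote by $\Lambda_0\subset\C^r$ its group of periods. This group does not change when $X^\circ$ is made smaller.

\paragraph{The algebraic group.}
We use the following result of Baro, de Vicente and Otero \cite{bvo1,bvo2}.

\begin{quote}\it
Let $\psi$ be a germ of biholomorphism at $0\in\C^r$ such that $\psi(x+y)$ is an algebraic function of $\psi(x)$ and $\psi(y)$. Then there is a connected commutative algebraic group $G'=\C^r/\Lambda'$ such that $\psi^{-1}\bmod\Lambda'$ is an algebraic germ with values in $G'$.
\end{quote}

\noindent In the language of \cite{bvo2}, $\C^r$ with the chart $\psi$ is a simply connected abelian locally $\C$-Nash group, and every such group is the universal covering of an algebraic group.

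Let $z=(z_1,\dots,z_N)$ be the base point of (\ref{g}), and choose the constants so that $g_j(z_j)=0$. With $\psi(x)=g_N^{-1}(-x)$ we have
\[
\psi(x_1+\dots+x_{N-1})=F\big(g_1^{-1}(x_1),\dots,g_{N-1}^{-1}(x_{N-1})\big).
\]
Setting to zero all the variables but $x_j$ gives $\psi=\chi_j\circ g_j^{-1}$, where $\chi_j$ is algebraic and locally invertible. Hence
\[
\psi(x+y)=F\big(\chi_1^{-1}\psi(x),\chi_2^{-1}\psi(y),z_3,\dots,z_{N-1}\big),
\]
and the quoted result applies. Since $g_j=\psi^{-1}\circ\chi_j$ for $j<N$ and $g_N=-\psi^{-1}$, all the maps $A_jf\bmod\Lambda'$ are algebraic.

An algebraic map has finitely many branches, so the image of $A_j\Lambda_0$ in $G'$ is finite. Dividing $G'$ by a finite subgroup, we may assume that $A_j\Lambda_0\subset\Lambda'$ for all $j$. Then $A_jf$ defines a dominant morphism $X^\circ\to G'$. Over a Zariski open set this is a finite covering, so $A_j\Lambda_0$ has finite index in $\Lambda'$. We now put
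\[
\Lambda=A_1\Lambda_0+\dots+A_N\Lambda_0,\qquad G=\C^r/\Lambda,\qquad G_0=\C^r/\Lambda_0 .
\]
The groups $G$ and $G_0$ are finite coverings of $G'$, the second one through $A_1$, and so they are algebraic groups. The map $w=f\bmod\Lambda_0$ is algebraic and single valued, so it is a morphism $X^\circ\to G_0$. The homomorphism $a_j:G_0\to G$ induced by $A_j$ is locally equal to $(A_jf)\circ w^{-1}$. It is therefore algebraic, that is, an isogeny. Finally, with $c=b\bmod\Lambda$, the relation $\sum_ja_jw(p_j)=c$ holds on the lift of (\ref{g}), and hence on $Y$.

\section{Classification of complex autonomous algebraic partial difference equations linearizable by a point transformation}

The objects found in Section 2 satisfy the following two conditions. Any collection which satisfies them will be called a set of {\it reduced data}.
\begin{enumerate}
\item $G_0=\C^r/\Lambda_0$ and $G=\C^r/\Lambda$ are connected commutative algebraic groups, and $c\in G$. The maps $a_j:G_0\to G$ are isogenies of degrees $k_j$, induced by matrices $A_j$ such that $\sum_jA_j\Lambda_0=\Lambda$.
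\item $X$ is an irreducible variety of dimension $r$, and $u:X\dashrightarrow\C^r$, $w:X\dashrightarrow G_0$ are dominant rational maps of degrees $d$ and $e$. The periods of $\omega=dw=J\,du$ generate $\Lambda_0$. The components of $u$ and the entries of $J$ generate the function field of $X$.
\end{enumerate}
By the last requirement we can always regard $X$ as a closed subvariety of $\C^r\times\GL_r(\C)$. To reduced data we associate the equation
\begin{equation}\label{nf}
a_1w(p_1)+\dots+a_Nw(p_N)=c,\qquad u_j=u(p_j).
\end{equation}
The points $p_j$ run over a smooth dense open set $X^\circ$ where $u$ and $w$ are locally invertible. The solutions $(p_1,\dots,p_N)$ form a manifold of dimension $r(N-1)$ which projects submersively to each factor. So its closure $Y\subset X^N$ does not depend on $X^\circ$. The equation defined by (\ref{nf}) is the closure $\cZ$ of the image of $Y$ in $\C^{rN}$.

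\paragraph{Irreducibility.}
We first prove that $Y$ is irreducible. For sums of rational functions of one variable this is a theorem of Schinzel \cite{sch}.

Choose a proper closed subset $\Delta\subset G$ outside which every $a_jw$ is a finite unramified covering. The total space $X_j^\circ\subset X^\circ$ of this covering is connected. Put
\[
H=\Big\{x\in G^N:\sum_jx_j=c\Big\},\qquad H^\circ=H\cap(G\setminus\Delta)^N .
\]
It is enough to show that the covering $\prod_jX_j^\circ\to(G\setminus\Delta)^N$ remains connected over $H^\circ$.

Let $\Pi=\pi_1(G\setminus\Delta)$. The natural map $h:\Pi\to\Lambda$ is onto, and its kernel is normally generated by small loops around the components of $\Delta$ of codimension one. Let $I$ be the image of $\pi_1(H^\circ)$ in $\Pi^N$.

Since $N\ge3$, the fibres of the $j$-th projection $H^\circ\to G\setminus\Delta$ are nonempty Zariski open subsets of $G^{N-2}$. This projection is thus a surjective submersion with connected fibres, and $I$ projects onto the $j$-th factor of $\Pi^N$. It follows that the intersection of $I$ with this factor is normal in $\Pi$.

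Again because $N\ge3$, a generic point $x_j$ of a component of $\Delta$ can be completed to a point of $H$ whose other coordinates are outside $\Delta$. Near this point, a small loop of $x_j$ around $\Delta$ lifts to a loop in $H^\circ$ whose other projections are contractible. Hence $I\supset(\ker h)^N$. Moreover $\pi_1(H^\circ)$ maps onto $\pi_1(H)=\{\lambda\in\Lambda^N:\sum_j\lambda_j=0\}$. Therefore $I$ is the kernel of the homomorphism
\[
\Pi^N\to\Lambda,\qquad(\gamma_1,\dots,\gamma_N)\mapsto\sum_jh(\gamma_j).
\]
The subgroup $\prod_j\pi_1(X_j^\circ)$ is mapped onto $\sum_jA_j\Lambda_0=\Lambda$. So $I\cdot\prod_j\pi_1(X^\circ_j)=\Pi^N$, which means that $I$ acts transitively on the sheets of the covering. This proves the irreducibility.

In particular, for a linearizable equation, $Y$ coincides with the variety so denoted in Section 2. Every linearizable equation is therefore of the form (\ref{nf}).

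\paragraph{The degree.}
Let $\delta$ be the degree of $Y\to\cZ$. Consider the map $Y\to\C^{r(N-1)}$ given by the $u_i$, $i\neq j$. Through $\cZ$ its degree is $\delta D_j$. On the other hand, there are $d^{N-1}$ choices of the $p_i$, $i\ne j$, and for each of them (\ref{nf}) has $k_je$ solutions $p_j$. Thus
\[
\delta D_j=k_j\,e\,d^{N-1}.
\]
To determine $\delta$, we let $M\in\GL_r(\C)$ act on $(\C^r\times\GL_r(\C))^N$ by
\[
T_M:(u_j,J_j)_{j=1}^N\mapsto(u_j,A_j^{-1}MA_jJ_j)_{j=1}^N,
\]
and we denote by $\Gamma$ the group of those $M$ for which $T_M(Y)=Y$. It acts freely on the fibres of $Y\to\cZ$.

Let $p,p'\in Y$ lie over the same generic point $z\in\cZ$. The germs of $Y$ at $p$ and $p'$ give two representations (\ref{g}) of the germ of $\cZ$ at $z$. By Lemma \ref{rigid}, some $T_M$ maps the first germ onto the second. As $Y$ is irreducible, $M\in\Gamma$. So $\Gamma$ is transitive on the generic fibre, and $\delta=|\Gamma|$.

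Since $Y$ dominates the first factor, $\Gamma$ also acts on $X$, by $(u,J)\mapsto(u,A_1^{-1}MA_1J)$. This action is free and preserves the fibres of $u$. Hence $\delta$ divides $d$.

\paragraph{Sufficiency.}
Equation (\ref{nf}) is linearized by the primitive $f$ of $\omega$, considered as a multivalued function of $u$. We check that (\ref{site}) can be satisfied too. Take a linear form $\ell:\Z^\nu\to\Z$ with distinct values on the $s_j$, and a lift $b\in\C^r$ of $c$. The recurrence
\[
\sum_jA_jV_{m+\ell(s_j)}=b,\qquad m\in\Z,
\]
can be solved in both directions, and each $V_m$ is a surjective affine function of the initial values. Outside a countable union of proper analytic subsets of the space of initial values, every $V_m\bmod\Lambda_0$ is equal to $w(q_m)$ for some $q_m\in X^\circ$. We put $u_n^*=u(q_{\ell(n)})$, and we take for $f_n$ the local primitive of $\omega$ which has the value $V_{\ell(n)}$ at $q_{\ell(n)}$. Then (\ref{site}) holds with $A_j(n)=A_j$ and $b(n)=b$.

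We have thus proved the following Theorem.

\begin{theorem}\label{t1}
For an equation (\ref{eq}) on $N\ge3$ points the following properties are equivalent:
\begin{enumerate}
\item it is linearizable;
\item it is linearizable by a site dependent transformation;
\item it is of the form (\ref{nf}) for a set of reduced data.
\end{enumerate}
Every set of reduced data defines an irreducible equation (\ref{eq}), and its degrees are
\begin{equation}\label{deg}
D_j=\frac{k_j\,e\,d^{N-1}}{\delta},\qquad\text{where }\delta=|\Gamma|\text{ divides }d .
\end{equation}
In particular $e\,d^{N-2}$ divides all the $D_j$.
\end{theorem}

The integer $d$ is the number of branches of the Jacobian matrix of the linearizing transformation. By Lemma \ref{rigid} it depends only on the equation. Formula (\ref{deg}) shows that an irrational Jacobian forces the degree to be exponentially large in the number of points.

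\paragraph{Equations of low degree.}
Suppose that $d=1$. Then $w$ is a dominant rational map $\C^r\dashrightarrow G_0$. By Chevalley's theorem $G_0$ is an extension of an abelian variety by a linear group. Rational maps from $\C^r$ to an abelian variety are constant, so $G_0$ is linear. Hence both $G_0$ and $G$ are isomorphic to $\C^{r-q}\times(\C^*)^q$ for some $q$.

An isogeny $a_j$ is now a pair $(B_j,K_j)$, where $B_j\in\GL_{r-q}(\C)$ and $K_j$ is an integer $q\times q$ matrix with $k_j=|\det K_j|\ne0$. We write $w=(P,Q)$, and we denote by $Q^K$ the vector with components $\prod_lQ_l^{K_{il}}$. Then (\ref{nf}) becomes
\begin{equation}\label{rat}
\sum_{j=1}^NB_jP(u_j)=b,\qquad\prod_{j=1}^NQ(u_j)^{K_j}=\theta,
\end{equation}
with $b\in\C^{r-q}$ and $\theta\in(\C^*)^q$. The data are reduced when the columns of $K_1,\dots,K_N$ generate $\Z^q$ and the periods of $d\log Q$ generate $(2\pi{\rm i}\Z)^q$. Combining this with (\ref{deg}) we get the next result.

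\begin{theorem}\label{t2}
Assume that there is no integer $m\ge2$ such that $m^{N-2}$ divides all the $D_j$. This holds in particular if some $D_j<2^{N-2}$. Then (\ref{eq}) is linearizable if and only if it is of the form (\ref{rat}), with reduced data and a dominant rational map $(P,Q)$. The linearizing transformation is $(P,\log Q)$, and $D_j=|\det K_j|\deg(P,Q)$.

If (\ref{eq}) can be solved rationally for one of its points, then $(P,Q)$ is birational. So such an equation is linearizable if and only if a birational change of the field splits it into a linear system and a monomial system.
\end{theorem}

\paragraph{Scalar equations.}
For $r=1$ the group $G_0$ is $\C$, $\C/2\pi\Z\simeq\C^*$ or an elliptic curve, and we can go further. Assume that
\begin{equation}\label{bound}
D_j<\min\big(2^{N-1},3^{N-2}\big),\qquad j=1,\dots,N .
\end{equation}
On the square this means $D_j\le7$. If $d=1$ we have (\ref{rat}) with $q=0$ or $q=1$. For $q=1$ the condition on the periods says that the orders of the zeros and poles of $Q$ are coprime, that is, $Q$ is not a proper power of a rational function.

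If $d>1$, then $d^{N-2}\le D_j<3^{N-2}$ gives $d=2$. From $D_j=k_je\,2^{N-1}/\delta<2^{N-1}$ we then get $\delta=2$ and $k_j=e=1$. So we can identify $X$ and $G$ with $G_0$, through $w$ and $a_1$, and the $a_j$ become automorphisms. Moreover $\Gamma=\{\pm1\}$.

The involution $(u,J)\mapsto(u,-J)$ of $X$ changes the sign of $\omega$. After a translation of $w$ it is $x\mapsto-x$. The invariance of $Y$ under $T_{-1}$ then reads $2c=0$ in $G$. The function $u$ is even and of degree two. It is therefore a M\"obius transform of $x^2$, of $\cos x$ or of the Weierstrass function $\wp(x)$, according to the type of $G_0$. Conversely, such data are reduced, because $J=1/u'(x)$ is odd, and they have $d=\delta=2$. We collect the outcome in a list.

\begin{theorem}\label{t3}
A scalar equation satisfying (\ref{bound}) is linearizable if and only if, up to a M\"obius transformation, it is one of the following:
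\begin{subequations}
\begin{align}
&\textstyle\sum_j\alpha_jR(u_j)=b,&&D_j=\deg R,\label{sa}\\
&\textstyle\prod_jR(u_j)^{\kappa_j}=\theta,&&D_j=|\kappa_j|\deg R,\label{sb}\\
&\textstyle\sum_j\alpha_j\sqrt{u_j}=0,&&D_j=2^{N-2},\label{sc}\\
&\textstyle\sum_j\arccos u_j=c,\quad c\in\{0,\pi\},&&D_j=2^{N-2},\label{sd}\\
&\textstyle\sum_j\alpha_j\wp^{-1}(u_j)=c,\quad\alpha_j\Lambda=\Lambda,\quad2c\in\Lambda,&&D_j=2^{N-2}.\label{se}
\end{align}
\end{subequations}
Here $R$ is a nonconstant rational function, $\alpha_j$ and $\theta$ are nonzero, and $\Lambda$ is the period lattice of $\wp$. In (\ref{sb}) the $\kappa_j$ are nonzero integers with no common factor and $R$ is not a proper power. The linearizing transformations are, respectively, $R(u)$, $\log R(u)$, $\sqrt u$, $\arccos u$ and $\wp^{-1}(u)$.
\end{theorem}

Equations (\ref{sc}--\ref{se}) have $d=2$, so they cannot be written as (\ref{sa}) or (\ref{sb}). The bound $2^{N-2}$ of Theorem \ref{t2} is therefore sharp for every $N$.

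On the square, the linearizable equations of degree two in every variable are exactly (\ref{sa}) and (\ref{sb}) with $\deg R=2$ and $\kappa_j=\pm1$. The same holds with three in place of two. Irrational Jacobians first appear in degree four. For instance, (\ref{sc}) with $\alpha_j=1$ is
\[
\Big(\sum_ju_j^2-2\sum_{i<j}u_iu_j\Big)^2=64\,u_1u_2u_3u_4 .
\]
Equation (\ref{se}) with $\alpha_j=1$ and $c=0$ is obtained by eliminating $t$ from $S(u_1,u_2,t)=S(u_3,u_4,t)=0$, where
\[
S(x,y,t)=\big(xy+yt+tx+\tfrac14g_2\big)^2-(x+y+t)(4xyt-g_3)
\]
and $g_2,g_3$ are the invariants of $\wp$. For these values of the parameters and any $N$, (\ref{se}) is the summation polynomial of Semaev \cite{sem}, whose degree $2^{N-2}$ is known. Theorem \ref{t3} shows that no equation linearized by an elliptic integral has a lower degree.

\section{Classification of multilinear systems linearizable by a point transformation}

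Let $U_j\in\C^{r+1}$ be homogeneous coordinates of $u_j$. By a {\it multilinear system} we mean
\begin{equation}\label{ml}
U_N\propto\mathcal M(U_1,\dots,U_{N-1}),
\end{equation}
where $\mathcal M$ is a multilinear map to $\C^{r+1}$, invertible in each argument for generic values of the others. For $r=1$ these are exactly the irreducible multilinear equations which involve all their variables. The class (\ref{ml}) is invariant under projective transformations of the field, which take the place of the M\"obius transformations.

Let (\ref{ml}) be linearizable. All the $D_j$ are equal to one, so (\ref{deg}) gives $d=e=k_j=1$. Identifying $G$ with $G_0$ through $a_N$, we have a birational map $w:\mathbb P^r\dashrightarrow G$ such that
\begin{equation}\label{wml}
w(u_N)=c+\sum_{j<N}\beta_jw(u_j),\qquad\beta_j\in\mathrm{Aut}\,G .
\end{equation}
Fix generic values of all the $u_i$, $i<N$, except $u_j$. By (\ref{ml}), the map $x\mapsto\beta_jx+t$ is conjugated by $w$ to a projective transformation, for all $t$ in a dense open set $T\subset G$. Every element of $G$ is a difference of two elements of $T$. Hence all the translations of $G$, and then all the $\beta_j$, are conjugated by $w$ to projective transformations.

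The translations give an injective homomorphism $\rho:G\to\mathrm{PGL}_{r+1}(\C)$. To it we apply the construction of Knop and Lange \cite{kl} and of Hassett and Tschinkel \cite{ht}, which we recall. The commutator of two matrices representing $\rho(x)$ and $\rho(y)$ is a scalar. It is an $(r+1)$-th root of unity and is multiplicative in $x$. As $G$ is divisible, it is equal to one. So the matrices representing $\rho(G)$ span a commutative algebra $\cA$ with unit.

Choose a point $[U_0]$ where $w$ is a local isomorphism, and translate $w$ so that $w[U_0]=0$. Then $w^{-1}(x)=\rho(x)[U_0]$ for generic $x$, so $\cA U_0=\C^{r+1}$. If $aU_0=0$, then $a\cA U_0=0$ and $a=0$. Thus $a\mapsto aU_0$ identifies $\cA$ with $\C^{r+1}$. Under this identification $w^{-1}=\rho$ is a birational homomorphism of $G$ to $\cA^\times/\C^*$, where $\cA^\times$ is the group of invertible elements. It is therefore an isomorphism.

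Each $\beta_j$ is now an automorphism of $\cA^\times/\C^*$ induced by a linear map $\sigma_j$, which we normalize by $\sigma_j(1)=1$. For $a\in\cA^\times$, the linear maps $U\mapsto\sigma_j(aU)$ and $U\mapsto\sigma_j(a)\sigma_j(U)$ induce the same projective transformation and agree at $U=1$. So they are equal. Since $\cA^\times$ spans $\cA$, the map $\sigma_j$ is an automorphism of the algebra. Equation (\ref{wml}) becomes
\begin{equation}\label{alg}
U_N\propto\theta\,\sigma_1(U_1)\cdots\sigma_{N-1}(U_{N-1}),\qquad\theta\in\cA^\times,\quad\sigma_j\in\mathrm{Aut}\,\cA .
\end{equation}
Conversely, for any $\cA$ the map $f=\log U$, with values in $\cA/\C1\simeq\C^r$, transforms (\ref{alg}) into $f(u_N)=\log\theta+\sum_j\sigma_jf(u_j)$.

It remains to decide when two systems (\ref{alg}) are equivalent. Let a linear map $L:\cA\to\cA'$ induce a projective equivalence between them. By Lemma \ref{rigid} it is affine in the logarithmic coordinates. So it conjugates the multiplications by elements close to $1$ in the two algebras, and $\tau(a)=LaL^{-1}$ is an isomorphism $\cA\to\cA'$. Then $L(U)=\eta\,\tau(U)$, where $\eta=L(1)$ is invertible because $L$ is onto. Substituting in (\ref{alg}) we obtain
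\begin{equation}\label{equiv}
\sigma_j'=\tau\sigma_j\tau^{-1},\qquad\theta'\propto\eta\,\tau(\theta)\prod_{j<N}\sigma'_j(\eta)^{-1}.
\end{equation}
The same substitution shows that (\ref{equiv}) is sufficient. We can summarize this Section as follows.

\begin{theorem}\label{t4}
A multilinear system (\ref{ml}) with $r$ components on $N\ge3$ points is linearizable if and only if it is projectively equivalent to (\ref{alg}), where $\cA$ is a commutative associative algebra with unit of dimension $r+1$. Two systems (\ref{alg}) are projectively equivalent if and only if (\ref{equiv}) holds for an isomorphism $\tau:\cA\to\cA'$ and an invertible element $\eta\in\cA'$.
\end{theorem}

For $r=1$ there are two algebras. The algebra $\C[\varepsilon]/(\varepsilon^2)$, with $U=1+u\varepsilon$, gives the linear equations. The algebra $\C\times\C$, with $U=(u,1)$, has the exchange of the factors as its only nontrivial automorphism. It gives the $2^{N-1}$ equations
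\[
u_N=\theta\prod_{j<N}u_j^{\epsilon_j},\qquad\epsilon_j=\pm1 .
\]
By (\ref{equiv}) we can set $\theta=1$ unless $\sum_j\epsilon_j=1$, in which case $\theta$ is an invariant up to inversion. On the square there are eight choices of signs. The exchange of the lattice directions reduces them to six, two of which contain the parameter $\theta$. This is the theorem of \cite{sl4}.

For $r=2$ there are four algebras. In the following list $i$ and $j$ run from $1$ to $N-1$, and $\lambda_j\ne0$, $\theta\neq0$.
\begin{enumerate}
\item The algebra $\C[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2$ gives the linear systems.
\item The algebra $\C[\varepsilon]/(\varepsilon^3)$, with $U=1+x\varepsilon+y\varepsilon^2$, gives
\[
x_N=b_1+\sum_j\lambda_jx_j,\qquad
y_N=b_2+\sum_j(\mu_jx_j+\lambda_j^2y_j)+\sum_{i<j}\lambda_i\lambda_jx_ix_j ,
\]
which is linearized by $(x,\,y-x^2/2)$.
\item The algebra $\C\times\C[\varepsilon]/(\varepsilon^2)$, with $U=(x,1+y\varepsilon)$, gives
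\[
x_N=\theta\prod_jx_j,\qquad y_N=b+\sum_j\lambda_jy_j ,
\]
which is linearized by $(\log x,\,y)$.
\item The algebra $\C^3$, with $U=(x,y,1)$, gives (\ref{alg}) with the componentwise product and arbitrary permutations $\sigma_j$ of the three components. It is linearized by $(\log x,\log y)$.
\end{enumerate}
In general $\cA$ is a product of local algebras. There are $1,1,2,4,9,25$ local algebras in the dimensions from one to six, and infinitely many from dimension seven on \cite{az}. So for $r=1,\dots,5$ the linearizable multilinear systems on any stencil fall into $2$, $4$, $9$, $20$ and $53$ families, one for each algebra. For $r\ge6$ there are infinitely many families.

\section{Concluding remarks and outlook}

Theorem \ref{t1} describes all the equations (\ref{eq}) which a point transformation can linearize, and Theorems \ref{t2}--\ref{t4} make the description explicit in low degree. The answer depends on the number of points but not on their position. It applies in particular to the five, seven and nine point schemes for elliptic equations and to the schemes for parabolic equations, in any number of independent variables.

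We have used throughout that the equation can be solved for each of its points. Systems in which some components are absent at some points of the stencil are not covered, since Lemma \ref{rigid} may fail for them. It would be interesting to know whether a formula like (\ref{deg}) survives for such systems, or for transformations which involve several lattice points.

\end{document}
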